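\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,times,enumitem}
\usepackage[all]{xy}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\aone}{{{\mathbb A}^1}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\K}{{\mathbf K}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\oi}[2]{\langle #1\mid #2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
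\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{remintro}[thmintro]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{{\bf Euler class groups and motivic cohomotopy\\ in arbitrary dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the Euler class group $\E^n(X)$, $n\geq 2$, of a smooth affine scheme $X$ of any dimension over any field, or over $\Z$. It is the abelian group generated by the motivic cohomotopy set $[X,Q_{2n}]_{\aone}$, subject to Borsuk's addition rule. Over a field, we deduce that $\E^n(X)$ is a motivic stable cohomotopy group whenever $X$ has $\aone$-cohomological dimension at most $2n-1$.

This range is optimal for every $n$ and every field: in cohomological dimension $2n$ the comparison map can fail to be injective and can fail to be surjective. We also show that Euler class groups are functorial for all homomorphisms of Noetherian rings, and homotopy invariant for unramified regular rings, with no bound on the dimension.
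\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section*{Introduction}
Let $X=\Spec R$ be a smooth affine scheme over a field $k$, and let $n\geq 2$. Building on ideas of M.~Nori, S.~Bhatwadekar and R.~Sridharan attached to $X$ an Euler class group $\E^n(X)$ \cite{BS02}. Its generators are ideals $I$ of height $n$ together with $n$ generators of $I/I^2$. Its relations say that complete intersections vanish, that disjoint unions are sums, and that elementary changes of generators have no effect. This definition makes sense in every dimension. Our aim is to express $\E^n(X)$ in terms of the $\aone$-homotopy type of $X$ in that generality, and to find the exact range in which it is a stable cohomotopy group.

We first recall what is known. Let $Q_{2n}$ be the quadric $\sum_{i=1}^n x_iy_i=z(1-z)$, a model of the motivic sphere $S^{2n,n}$ \cite{ADF17}. For $d=\dim X\leq 2n-2$, A.~Asok and J.~Fasel showed that $[X,Q_{2n}]_{\aone}$ coincides with the $S^1$-stable cohomotopy group $\pi_s^{2n,n}(X)$. Their main theorem \cite[Theorem 1]{AF22} states that in this range a Segre class homomorphism $\E^n(X)\to[X,Q_{2n}]_{\aone}$ is an isomorphism, provided $k$ is infinite of characteristic different from $2$. Asok later removed the condition on the characteristic \cite{Aso22}.

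The bound $2n-2$ comes from Borsuk's definition of addition. To add two maps to a sphere, one lifts the pair to the wedge of two spheres and composes with the fold map $\nabla$. In dimension $2n-1$ the lift need not be unique, and in dimension $2n$ it need not exist. One can nevertheless impose Borsuk's rule as a family of relations. We show that the resulting group is always the Euler class group.

Call a regular Noetherian ring $k$ \emph{unramified} if $k/\ell k$ is regular for every prime number $\ell$. Fields and $\Z$ are examples. Over a field, write $\cd(X)$ for the $\aone$-cohomological dimension of $X$, so that $\cd(X)\leq\dim X$.

\begin{thmintro}[See Theorems~\ref{thm:presentation}, \ref{thm:borsukrange} and \ref{thm:stable}]
\label{intro:main}
Let $k$ be an unramified regular ring of finite Krull dimension, let $n\geq 2$, and let $X$ be a smooth affine $k$-scheme of arbitrary dimension.
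\begin{enumerate}[noitemsep,topsep=1pt]
\item There is a functorial map $\psi:[X,Q_{2n}]_{\aone}\to \E^n(X)$ that induces an exact sequence
\[
\Z\,[X,Q_{2n}\vee Q_{2n}]_{\aone}\xrightarrow{\ \nabla-\pr_1-\pr_2\ }\Z\,[X,Q_{2n}]_{\aone}\xrightarrow{\ \psi\ }\E^n(X)\longrightarrow 0,
\]
whose first two terms are free abelian groups. Consequently, stabilization defines a Segre class homomorphism $s:\E^n(X)\to\pi_s^{2n,n}(X)$.
\item If $\dim X\leq 2n-2$, then $\psi:[X,Q_{2n}]_{\aone}\to\E^n(X)$ is a bijection.
\item If $k$ is a field and $\cd(X)\leq 2n-1$, then $s$ is an isomorphism.
\end{enumerate}
\end{thmintro}

Neither bound can be raised.

\begin{thmintro}[See Theorems~\ref{thm:sharp} and \ref{thm:presentation}]
\label{intro:sharp}
For every field $k$ and every $n\geq 2$ there are smooth affine $k$-schemes $X_1,X_2,X_3$ such that
\begin{enumerate}[noitemsep,topsep=1pt]
\item $\cd(X_1)\leq 2n-1$ and $\psi:[X_1,Q_{2n}]_{\aone}\to\E^n(X_1)$ is not injective;
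\item $\cd(X_2)\leq 2n$ and $s:\E^n(X_2)\to\pi_s^{2n,n}(X_2)$ is not surjective;
\item $\cd(X_3)\leq 2n$ and $s:\E^n(X_3)\to\pi_s^{2n,n}(X_3)$ is not injective.
\end{enumerate}
If $k$ is a global field, they can be chosen of Krull dimensions $2n-1$, $2n$ and $2n$.
\end{thmintro}

The proof also yields a purely algebraic statement.

\begin{thmintro}[See Theorem~\ref{thm:height} and Corollary~\ref{cor:homotopy}]
For every $n\geq 2$, the group $\E^n(R)$ is a functor of the Noetherian ring $R$. If $R$ is regular and unramified, then $\E^n(R)\to\E^n(R[T])$ is an isomorphism.
\end{thmintro}

\begin{remintro}
It follows that $\E^n$ inverts $\aone$-weak equivalences of smooth affine schemes. For instance, it vanishes on every $\aone$-contractible smooth affine scheme. We do not treat ramified regular rings, and we prove Theorem~\ref{intro:main}(3) only over fields, since it uses F.~Morel's connectivity theorem.
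\end{remintro}

\subsubsection*{Overview}
Section~\ref{s:homotopy} contains the homotopy theory. We define $\B^n(X)$ as the cokernel in Theorem~\ref{intro:main}(1), compare it with stable cohomotopy, and construct the counterexamples.

Section~\ref{s:naive} makes the generators and relations of $\B^n(X)$ concrete. The relations involve maps to a wedge of spheres, to which the representability theorems for homogeneous spaces do not directly apply. We show that the hypersurfaces $\sum x_iy_i=p(z)$ are $\aone$-naive, using families of polynomial automorphisms in place of an algebraic group. The wedge is a homotopy retract of one of them.

Section~\ref{s:euler} identifies $\B^n(X)$ with $\E^n(X)$. Two linkage arguments are needed. The first removes the height condition from the definition of $\E^n$. The second shows that the class in $\E^n(R)$ of a point of $Q_{2n}(R)$ is invariant under the elementary orthogonal group. Neither requires lifting generators of $I/I^2$ to generators of $I$, and so no dimension hypothesis appears.

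\subsubsection*{Note on related work}
The injectivity proof in \cite{AF22} uses a homotopy invariance theorem of M.K.~Das \cite[Theorem A.1.4]{AF22}, stated for $d\leq 2n-3$ or $d=n=2$. Our argument is independent of it, and in particular supplies a proof for $d=2n-2\geq 4$. For regular rings containing a field of characteristic different from $2$, S.~Mandal and B.~Mishra \cite{MM17} constructed the group law on naive homotopy classes when $d\leq 2n-2$. They proved the comparison for essentially smooth algebras over infinite perfect fields when $d\leq 2n-3$.

Several of our tools are borrowed. Defining the class of an ideal of small height through a residual ideal follows Das--Keshari \cite{DK12}, who work under a dimension hypothesis. The use of orthogonal groups to study naive homotopies into $Q_{2n}$ originates with Fasel \cite{Fas16}; see also \cite{MM17,DTZ17}. We do not use the retracted lifting statement of \cite{Fas16}. Section~\ref{ss:orbits} adapts the method of Quillen, Suslin, Roitman, Lindel and Vorst (see \cite{Lam06,Vor81,Sta18}), and patching for automorphisms of algebras goes back to \cite{BCW77}. Hypersurfaces like ours appear as models of suspensions in \cite{ADO21}.

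\subsubsection*{Notation/Preliminaries}
Rings are commutative and unital, and $n\geq 2$ is fixed. For $x,y\in R^n$ we write $x\cdot y=\sum x_iy_i$. The entries of $x$ generate the ideal $(x)$, with zero locus $V(x)$, and $D(f)$ is the complement of $V(f)$. Congruences between vectors are entrywise, and $e_1,e_2,\ldots$ are the standard basis vectors. The unit ideal has infinite height.

We write $[-,-]$ for unpointed maps in the $\aone$-homotopy category over $k$ \cite{MV99}, and $S^{i+j,j}=S^i\wedge{\mathbf G}_m^{\wedge j}$. As in \cite{AF22}, $\pi_s^{2n,n}(X)$ is the group of maps $\Sigma^\infty X_+\to\Sigma^\infty S^{2n,n}$ in the $S^1$-stable $\aone$-homotopy category. The inequality $\cd(X)\leq m$ means that $H^i_{\mathrm{Nis}}(X,\mathbf M)=0$ for all $i>m$ and all strictly $\aone$-invariant sheaves $\mathbf M$. The base point of $Q_{2n}$ is $(0,0,1)$.

\section{Motivic cohomotopy beyond Borsuk's range}
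\label{s:homotopy}
This section studies the abelian group generated by a cohomotopy set. Theorem~\ref{thm:stable} identifies it with stable cohomotopy up to cohomological dimension $2n-1$, and Theorem~\ref{thm:sharp} shows that this is the exact range.

\subsection{The Borsuk group and stable cohomotopy}

\begin{defn}
For a smooth $k$-scheme $X$, let $\B^n(X)$ be the abelian group with generators $[f]$, for $f\in[X,Q_{2n}]$, and relations
\[
[\nabla F]=[\pr_1F]+[\pr_2F],\qquad F\in[X,Q_{2n}\vee Q_{2n}].
\]
\end{defn}

Taking $F$ constant shows that the null map has class $0$. Since $\nabla=\pr_1+\pr_2$ stably, stabilization induces a homomorphism $s:\B^n(X)\to\pi_s^{2n,n}(X)$.

For the rest of Section~\ref{s:homotopy}, $k$ is a field, and we replace $Q_{2n}$ by the equivalent space $\sS=S^{2n,n}$, whose stalks are $(n-1)$-connected. Homotopy fibers are formed before $\aone$-localization. A map is \emph{$m$-connected} if its homotopy fibers are stalkwise $(m-1)$-connected.

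\begin{lem}
\label{lem:lifting}
Let $\phi:\mathscr A\to\mathscr B$ be a map of pointed, stalkwise simply connected spaces defined over the prime field, and let $X$ be a smooth $k$-scheme.
\begin{enumerate}[noitemsep,topsep=1pt]
\item The sequence of pointed sets $[X,\fib\phi]\to[X,\mathscr A]\to[X,\mathscr B]$ is exact.
\item If $\phi$ is $m$-connected, $m\geq3$, then $[X,\mathscr A]\to[X,\mathscr B]$ is surjective for $\cd(X)\leq m$ and bijective for $\cd(X)<m$.
\end{enumerate}
\end{lem}

\begin{proof}
We use three theorems of Morel. Namely, $\aone$-localization preserves fiber sequences with simply connected base, it preserves connectivity, and $\aone$-homotopy sheaves in degrees $\geq 2$ are strictly $\aone$-invariant. See \cite[Chapter 6]{Mor12} or \cite[\S2]{AWW17}, together with \cite{HK20} for finite fields. These results pass from the prime field to $k$ as in \cite[Theorem 1.1.3]{AF22}.

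The first theorem gives (1). In (2), the $\aone$-homotopy sheaves $\boldsymbol\pi_i$ of the fiber vanish for $i<m$. In the Moore--Postnikov tower, the obstructions to the existence and uniqueness of a lift lie in $H^{i+1}(X,\boldsymbol\pi_i)$ and $H^i(X,\boldsymbol\pi_i)$ respectively.
\end{proof}

Let $\sJ$ be the second stage of the James construction on $\sS$, that is, the pushout
\[
\xymatrix{\sS\vee\sS\ar[r]\ar[d]_{\nabla}&\sS\times\sS\ar[d]^{\mu}\\ \sS\ar[r]&\sJ.}
\]
Write $\mathscr G$ and $\mathscr F$ for the fibers of the top and bottom rows, and $q:\sJ\to\sJ/\sS=\sS\wedge\sS$ for the quotient map. Classical homotopy theory, applied to stalks, gives the following facts.
\begin{enumerate}[label=(\alph*),noitemsep,topsep=1pt]
\item Both rows are $(2n-1)$-connected.
\item The maps $\mathscr G\to\mathscr F$ and $\sS\to\fib q$ are $(3n-2)$-connected. This is the Blakers--Massey theorem, since $\nabla$ and $\sS\to\ast$ are $n$-connected. Note that $3n-2\geq 2n$.
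\item The composite $\sJ\to\Omega\Sigma\sS\to\Omega^i\Sigma^i\sS$ is $2n$-connected for all $i\geq1$, by the theorems of James and Freudenthal.
\end{enumerate}
We have $\pi_s^{2n,n}(X)=\operatorname{colim}_i[X,\Omega^i\Sigma^i\sS]$; see the proofs of \cite[Propositions 1.2.1 and 1.2.2]{AF22}. By (c) and Lemma~\ref{lem:lifting}, the map
\begin{equation}
\label{eq:james}
[X,\sJ]\longrightarrow\pi_s^{2n,n}(X)
\end{equation}
is therefore bijective if $\cd(X)\leq 2n-1$ and surjective if $\cd(X)\leq 2n$.

\begin{thm}
\label{thm:stable}
If $X$ is smooth over a field and $\cd(X)\leq 2n-1$, then $s:\B^n(X)\to\pi_s^{2n,n}(X)$ is an isomorphism.
\end{thm}

\begin{proof}
By (a) and \eqref{eq:james}, every stable class comes from $[X,\sS]$, so $s$ is surjective. By (a) again, every pair of maps $X\to\sS$ lifts to $\sS\vee\sS$. Hence a sum of generators of $\B^n(X)$ is a generator.

Suppose $f\in[X,\sS]$ is stably trivial. By \eqref{eq:james} it is trivial in $[X,\sJ]$, so it lifts to $\mathscr F$, and by (b) it lifts further to $\mathscr G$. Thus $f=\nabla F$ with $\pr_1F$ and $\pr_2F$ null, and $[f]=0$.

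Given any $g\in[X,\sS]$, choose $g'$ with the opposite stable class. Then $[g]+[g']$ is a stably trivial generator, so $-[g]=[g']$. Hence every element of $\B^n(X)$ is a generator, and the previous paragraph proves injectivity.
\end{proof}

\subsection{Sharpness of the bounds}
We detect classes with integral motivic cohomology. Let $\iota$ denote the generator of $\widetilde H^{i,j}(S^{i,j})$. For a stable or unstable map $f$ from $X$ to a sphere, set $\cl(f)=f^*\iota$. Products of reduced classes vanish on a simplicial suspension, so
\begin{equation}
\label{eq:isotropic}
\cl(f)^2=0\quad\text{and}\quad\cl(\pr_1F)\cl(\pr_2F)=0\qquad\text{for } f\in[X,\sS],\ F\in[X,\sS\vee\sS].
\end{equation}

Let $a\in\widetilde H^{2n,n}(\sJ)$ be the class of the stable map $\sJ\to\sS$ adjoint to $\sJ\to\Omega\Sigma\sS$. We claim that
\begin{equation}
\label{eq:square}
a^2=2\,q^*\iota.
\end{equation}
Indeed, $\mu^*a=\iota\times1+1\times\iota$, so the formula holds after applying $\mu^*$. A class killed by $\mu^*$ vanishes on $\sS$, hence comes from $\sS\wedge\sS$. The reduced cohomology of $\sS\wedge\sS$ injects into that of $\sS\times\sS$, so $\mu^*$ is injective.

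\subsubsection*{Squaring maps}
Let $\varphi$ be the endomorphism of $S^{2j,j}$ that squares each factor ${\mathbf G}_m$. For $j\geq 2$, the stable and the pointed unstable endomorphisms of $S^{2j,j}$ both form the ring $\K^{MW}_0(k)$, acting on the bottom homotopy sheaf $\K^{MW}_j$ \cite[Corollary 6.43]{Mor12}. Put $\mathsf h=1+\langle-1\rangle$. Then $[u^2]=\mathsf h[u]$, $\mathsf h^2=2\mathsf h$ and $\eta\mathsf h=0$ \cite[\S3.1]{Mor12}. Therefore
\begin{equation}
\label{eq:phi}
\varphi=\mathsf h^j=2^{j-1}\mathsf h\quad\text{and}\quad\varphi^2=2^j\varphi\qquad\text{on }S^{2j,j}.
\end{equation}

\begin{lem}
\label{lem:theta}
There are a class $\theta\in\pi_s^{2n,n}(\PP^{2n})$ and an integer $N\neq0$ such that $\cl(\theta)=N\xi^n$, where $\xi$ is the hyperplane class.
\end{lem}

\begin{proof}
We use the familiar device of splitting a cell complex by the eigenvalues of a self-map. For $n\leq j\leq 2n$ put $P_j=\PP^j/\PP^{n-1}$, so that $\widetilde H^{2n,n}(P_j)=\Z\xi^n$. Squaring the homogeneous coordinates defines compatible endomorphisms $\varphi$ of the $P_j$, with $\varphi^*\xi^n=2^n\xi^n$. On $P_j/P_{j-1}\simeq\A^j/(\A^j\setminus0)\simeq S^{2j,j}$ they induce the map $\varphi$ above.

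By \eqref{eq:phi}, for $j>n$ the stable endomorphism $\varphi^2-2^j\varphi$ of $P_j$ factors through a stable map $P_j\to P_{j-1}$. This map multiplies $\xi^n$ by $2^n(2^n-2^j)\neq0$. Let $\theta$ be the composite $\PP^{2n}\to P_{2n}\to\cdots\to P_n\simeq\sS$.
\end{proof}

\begin{lem}
\label{lem:desuspend}
Suppose $\cd(X)\leq 2n$ and $\theta\in\pi_s^{2n,n}(X)$ satisfies $\cl(\theta)^2=0$. Then $\varphi\circ\theta$ comes from $[X,\sS]$.
\end{lem}

\begin{proof}
By \eqref{eq:james}, we may represent $\theta$ by $g\in[X,\sJ]$. We have $[X,\sS\wedge\sS]=H^{2n}(X,\K^{MW}_{2n})$ \cite[Proposition 1.2.6]{AF22}. The image of $qg$ in $H^{2n}(X,\K^M_{2n})=CH^{2n}(X)$ is $\pm\cl(qg)$, and $2\cl(qg)=0$ by \eqref{eq:square}. Multiplication by $\mathsf h$ on $\K^{MW}_{2n}$ factors through $\K^M_{2n}$, so
\[
(\varphi\wedge\varphi)\,qg=2^{2n-1}\mathsf h\cdot qg=0.
\]
Hence the composite of $g$ with the endomorphism of $\sJ$ induced by $\varphi$ lifts to $\fib q$. By (b), it lifts to $\sS$.
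\end{proof}

\subsubsection*{The examples}
We pass from projective to affine varieties in two ways. The second is in the spirit of N.~Mohan Kumar's examples \cite{MK85}.

\begin{construction}
\label{con:models}
Let $\overline X\subset\PP^M$ be a smooth projective variety with a rational point.

\emph{Model A.} Let $X\to\overline X$ be a Jouanolou device and put $\Lambda=\mathbb Q$. Then $X$ is affine and $\cd(X)\leq\dim\overline X$.

\emph{Model B.} Suppose $k$ is a global field. Choose a prime $\ell>M$ not dividing $2N$, a cyclic extension $L/k$ of degree $\ell$, and linearly independent elements $b_0,\ldots,b_M\in L$. Let $H\subset\PP^M$ be the hypersurface $\mathrm{Nm}_{L/k}(\sum t_ib_i)=0$. Put $X=\overline X\setminus H$ and $\Lambda=\mathbb F_\ell$. Then $X$ is affine, of the same dimension as $\overline X$. If $x\in H$ is a closed point, then $L\otimes_kk(x)$ contains a nonzero element of norm zero, so it is not a field. Hence $L$ embeds in $k(x)$.

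In both models, the degree of zero-cycles on $\overline X$ induces a homomorphism $CH^{\dim\overline X}(X)\to\Lambda$.
\end{construction}

\begin{thm}
\label{thm:sharp}
For every field $k$ there are smooth affine $k$-schemes $X_1,X_2,X_3$, of $\aone$-cohomological dimensions at most $2n-1,2n,2n$, such that $[X_1,\sS]\to\B^n(X_1)$ is not injective, $s$ is not surjective for $X_2$, and $s$ is not injective for $X_3$. Over a global field they can be chosen of Krull dimensions $2n-1,2n,2n$.
\end{thm}

\begin{proof}
\noindent{\bf The scheme $X_1$.} Since $\sS$ is a suspension, $\sS\times\sS$ is the cone of the Whitehead product $W:S^{4n-1,2n}\to\sS\vee\sS$. Hence $\sJ$ is the cone of $\nabla W$. For $g\in[X,S^{4n-1,2n}]$, the map $f=\nabla Wg$ has class $0$ in $\B^n(X)$, because $\pr_1W$ and $\pr_2W$ are null. If $f$ is null, then passing to cones gives $\tilde g:\Sigma X_+\to\sJ$ with $q\tilde g=\Sigma g$. As $\tilde g^*(a^2)=0$, formula \eqref{eq:square} gives $2\cl(g)=0$. So it suffices to find $g$ with $2\cl(g)\neq0$.

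Over any field, take for $X_1$ the quadric $\sum_{i=1}^{2n}x_iy_i=1$ and for $g$ an $\aone$-weak equivalence. This quadric has cohomological dimension $2n-1$ \cite[Proposition 1.1.5]{AF22}.

Over a global field, let $X_1$ be Model B for $\PP^{2n-1}$. Choose $u\in k^\times$ of valuation $1$ at a finite place inert in $L$, so that $u^2$ is not a norm from $L$. Let $g$ be the restriction to $X_1$ of
\[
\PP^{2n-1}\longrightarrow\PP^{2n-1}/\PP^{2n-2}\simeq S^{4n-2,2n-1}\xrightarrow{\ \wedge u\ }S^{4n-1,2n}.
\]
This composite has class $u^{\pm1}$ in $H^{4n-1,2n}(\PP^{2n-1})=CH^{2n}(\PP^{2n-1},1)=k^\times$. By localization for higher Chow groups, the kernel of restriction to $X_1$ is generated by norms from the fields $k(x)$, for closed points $x\in H$. These are norms from $L$. Hence $2\cl(g)\neq0$.

\smallskip
In the other two examples, $X$ is either model for a $2n$-fold $\overline X$ whose intersection form on $CH^n(\overline X)$ is unimodular. Put $V=CH^n(X)\otimes\Lambda$. The surjection $CH^n(\overline X)\otimes\Lambda\to V$ preserves the $\Lambda$-valued intersection forms, so it is an isomorphism.

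\smallskip
\noindent{\bf The scheme $X_2$.} Take $\overline X=\PP^{2n}$. Then $V=\Lambda\xi^n$ has no nonzero isotropic vector. By \eqref{eq:isotropic}, every element in the image of $s$ has class $0$ in $V$. The class $\theta$ of Lemma~\ref{lem:theta} has nonzero class in $V$.

\smallskip
\noindent{\bf The scheme $X_3$.} Let $\overline X$ be the blow-up of $\PP^{2n}$ at two rational points, with exceptional divisors $D_1,D_2$, and put $\delta_i=(-D_i)^n$. Then $\xi^n,\delta_1,\delta_2$ is an orthogonal basis of $CH^n(\overline X)$, with squares $1,-1,-1$ in $CH^{2n}(\overline X)=\Z$.

Projection from the $i$-th point is a morphism $\overline X\to\PP^{2n-1}\subset\PP^{2n}$ that pulls $\xi$ back to $\xi-D_i$. Let $\theta_i^+$ be the pullback of $\theta$ along it. Let $\theta_0$ be the pullback of $\theta$ along the blow-down, and put $\theta_i^-=2\theta_0-\theta_i^+$. Then $\cl(\theta_i^\pm)=N(\xi^n\pm\delta_i)$ has square zero. By Lemma~\ref{lem:desuspend}, the classes $\varphi\circ\theta_i^\pm$ come from unstable maps $f_i^\pm$, which we pull back to $X$. The element
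\[
\zeta=[f_1^+]+[f_1^-]-[f_2^+]-[f_2^-]\in\B^n(X)
\]
lies in the kernel of $s$.

For $f\in[X,\sS]$, put $\chi(f)=\cl(f)$ if this class lies on the line $\Lambda(\xi^n+\delta_1)\subset V$, and $\chi(f)=0$ otherwise. Since $V$ is nondegenerate of dimension $3$, its totally isotropic subspaces have dimension at most $1$. By \eqref{eq:isotropic}, the classes of $\pr_1F$ and $\pr_2F$ therefore lie on a common line, as does their sum $\cl(\nabla F)$. So $\chi$ respects the relations and defines a homomorphism $\B^n(X)\to V$. Finally, $\chi(\zeta)=2^nN(\xi^n+\delta_1)\neq0$.
\end{proof}

\section{Automorphism groups and naive $\aone$-homotopy classes}
\label{s:naive}
Fix $p\in\Z[z_1,\ldots,z_m]$ such that $p$ and its partial derivatives generate the unit ideal, and assume that $p$ has a zero $z_*\in\Z^m$. Put
\[
Y=\{(x,y,z)\in\A^n\times\A^n\times\A^m: x\cdot y=p(z)\},\qquad v_*=(0,0,z_*).
\]
For $p=z(1-z)$ and $z_*=1$ this is the pointed quadric $Q_{2n}$. In Theorem~\ref{thm:naive} we describe $[X,Y]$ as a set of orbits. Proposition~\ref{prop:wedge} then treats the wedge of two spheres.

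\subsection{Admissible groups of automorphisms}
The group $SL_n(R)$ acts on $Y_R$ by $\sigma(x,y,z)=(\sigma x,(\sigma^t)^{-1}y,z)$. An alternating matrix $A$ defines two automorphisms
\[
\rho^+(A):y\mapsto y+Ax,\qquad\rho^-(A):x\mapsto x+Ay.
\]
For $1\leq i\leq n$ and $\lambda\in R^m$ we also have the polynomial automorphisms
\[
\begin{aligned}
\tau_i^+(\lambda)&:\quad z\mapsto z+x_i\lambda,\quad y_i\mapsto y_i+\bigl(p(z+x_i\lambda)-p(z)\bigr)/x_i,\\
\tau_i^-(\lambda)&:\quad z\mapsto z+y_i\lambda,\quad x_i\mapsto x_i+\bigl(p(z+y_i\lambda)-p(z)\bigr)/y_i.
\end{aligned}
\]
Coordinates that are not displayed are fixed. An automorphism is \emph{elementary} if it lies in the group generated by $E_n(R)$, the $\rho^\pm(A)$ and the $\tau_i^\pm(\lambda)$.

\begin{defn}
A subgroup functor $\Gamma$ of $R\mapsto\operatorname{Aut}_R(Y_R)$ is \emph{admissible} if it contains the elementary automorphisms and satisfies the following conditions.
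\begin{enumerate}[label=(A\arabic*),noitemsep,topsep=1pt]
\item Every element of $\Gamma(R)$ has the form $g(a)$, where $g\in\Gamma(\Z[t_1,\ldots,t_r])$, $g(0)=1$ and $a\in R^r$.
\item For each such $g$ there are $N\geq0$ and $\hat g\in\Gamma(\Z[f,t_1,\ldots,t_r,u_1,\ldots,u_r])$ such that, after inverting $f$,
\[
g(t/f+f^Nu)=\hat g(f,t,u)\,g(t/f).
\]
\end{enumerate}
\end{defn}

\begin{lem}
\label{lem:admissible}
Every $Y$ has an admissible group. For $Y=Q_{2n}$, the group of elementary automorphisms is admissible.
\end{lem}

\begin{proof}
Put $C=\Z[f,t,u]$. Given $g$, consider the automorphism $\gamma(s)=g(t/f+su)\,g(t/f)^{-1}$ over $C_f[s]$. It satisfies $\gamma(0)=1$.

For the first assertion, let $\Gamma(R)$ consist of all $g(a)$, where $g$ is any automorphism of $Y$ over a polynomial ring $\Z[t_1,\ldots,t_r]$ with $g(0)=1$. This is a group that contains the elementary automorphisms and satisfies (A1). Both $\gamma(s)$ and its inverse change each coordinate function by a multiple of $s$. So for large $N$ the automorphism $\gamma(f^N)$ and its inverse preserve the subring $\Z[Y]\otimes C$ of $\Z[Y]\otimes C_f$. The resulting automorphism $\hat g$ over $C$ is the identity at $u=0$, so it lies in $\Gamma(C)$.

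For $Q_{2n}$, the transformations above are the root subgroups for the action of the split group $SO_{2n+1}$ described in \cite[\S2.3]{Aso22}. Condition (A1) is clear. For (A2) we use the dilation principle for the elementary subgroup $E$ of a Chevalley group with irreducible root system of rank $\geq2$: if $\gamma(s)\in E(C_f[s])$ and $\gamma(0)=1$, then $\gamma(f^Ns)$ comes from $E(C[s])$ for some $N$ (\cite[Theorem 5.2]{Ste13}; see also \cite[\S2]{Sta18}). It remains to set $s=1$.
\end{proof}

From now on $\Gamma$ is admissible, and $v\sim v'$ means that $v$ and $v'$ lie in the same $\Gamma$-orbit.

\subsubsection*{Patching}
\begin{lem}
\label{lem:split}
Let $R\to R'$ be a ring map and let $f\in R$. If $R/f\to R'/f$ is surjective, then every element of $\Gamma(R'_f)$ is a product $\gamma'\gamma$, with $\gamma'$ coming from $\Gamma(R')$ and $\gamma$ from $\Gamma(R_f)$.
\end{lem}

\begin{proof}
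The map $R\to R'/f^M$ is surjective for all $M$. After replacing $f$ by a power, we may write the given element as $g(a/f)$ with $a\in R'^{\,r}$. Write $a=b+f^{N+1}c$ with $b\in R^r$ and $c\in R'^{\,r}$. Then $g(a/f)=\hat g(f,b,c)\,g(b/f)$.
\end{proof}

\begin{lem}
\label{lem:localglobal}
Let $v\in Y(R[T])$. If $v\sim v(0)$ over $R_{\mathfrak m}[T]$ for every maximal ideal $\mathfrak m$, then $v\sim v(0)$ over $R[T]$.
\end{lem}

\begin{proof}
The elements $b\in R$ such that $v(T+bS)\sim v(T)$ over $R[T,S]$ form an ideal. It suffices to show that it lies in no maximal ideal $\mathfrak m$, since we may then take $b=1$ and $S=-T$.

By (A1) there are $f\notin\mathfrak m$ and $a\in R[T]^r$ with $v(T)=g(a(T)/f)\,v(0)$ over $R_f[T]$. Write $a(T+f^{N+1}S)=a(T)+f^{N+1}Sc$, with $c\in R[T,S]^r$. By (A2),
\[
v(T+f^{N+1}S)=\hat g(f,a(T),Sc)\,v(T)
\]
over $R_f[T,S]$. Both sides are defined over $R[T,S]$, and they agree there at $S=0$ because $\hat g(f,t,0)=1$. They therefore agree over $R[T,S]$ after substituting $f^MS$ for $S$, with $M$ large. So the ideal contains a power of $f$.
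\end{proof}

\subsection{Naive homotopies are orbits}
\label{ss:orbits}

\begin{lem}
\label{lem:moves}
Let $v=(x,y,z)\in Y(R)$.
\begin{enumerate}[noitemsep,topsep=1pt]
\item If $x$ is unimodular, then $v\sim v_*$.
\item Given an index $i$ and finitely many pairwise incomparable primes, some elementary automorphism moves $x_i$ out of all these primes and fixes $x_j$ for $j\neq i$.
\end{enumerate}
In particular, $\Gamma(R)$ acts transitively on $Y(R)$ if $R$ is local.
\end{lem}

\begin{proof}
(1) Choose $u$ with $u\cdot x=1$. Using the $\tau_i^+$ we make $z=z_*$. Then $x\cdot y=0$, so $y=(yu^t-uy^t)x$, and using $\rho^+$ we make $y=0$. Now the only effect of $\tau_i^-(\lambda)$ is to add $\sum_l\lambda_l\,\partial_lp(z_*)$ to $x_i$. The gradient of $p$ at $z_*$ is unimodular, so we can make $x=0$.

(2) We treat one prime $\mathfrak p$ at a time, taking all parameters in the intersection $\mathfrak c$ of the other primes. The image of $\mathfrak c$ in $R/\mathfrak p$ is a nonzero ideal. So either it is infinite, or it is the whole of the finite field $R/\mathfrak p$.

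Suppose $x_i\in\mathfrak p$. If some $x_j\notin\mathfrak p$, we add a multiple of $x_j$ to $x_i$. Otherwise $p(z)\in\mathfrak p$, so $\partial_lp(z)\notin\mathfrak p$ for some $l$. For $t\in\mathfrak c$, the automorphism $\tau_i^-(te_l)$ adds to $x_i$ a polynomial in $t$ of the form $t\,\partial_lp(z)+t^2y_i(\cdots)$. In the infinite case, some value of $t$ works. In the finite case we first make $y_i\in\mathfrak p$ by means of $\tau_i^+(te_l)$, whose only effect modulo $\mathfrak p$ is to add $t\,\partial_lp(z)$ to $y_i$.
\end{proof}

\begin{lem}
\label{lem:horrocks}
If $v=(x,y,z)\in Y(R[T])$ and the ideal $(x_1,x_2)$ contains a monic polynomial, then $v\sim v(0)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:localglobal} we may assume $R$ local, and it suffices to prove $v\sim v_*$. Let $F=ax_1+bx_2$ be monic, and denote reduction modulo the maximal ideal by a bar. By symmetry we may assume $\bar b\neq0$. Choose a monic $G$ of large degree such that $\bar b$ divides $\bar G$, and put $a'=1+Ga$ and $b'=Gb$. Then $a'x_1+b'x_2=x_1+GF$ is monic, so $R[T]/(a',b')$ is finite over $R$. Since $\bar a'$ and $\bar b'$ are coprime, Nakayama's lemma shows that $(a',b')$ is unimodular.

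Choose $\sigma\in SL_2(R[T])\subset SL_n(R[T])$ with first row $(a',b')$. The first coordinate of $\sigma v$ is monic, so it lies in only finitely many maximal ideals. Apply Lemma~\ref{lem:moves}(2) to these ideals with $i=2$, and then Lemma~\ref{lem:moves}(1). We obtain $\sigma v=g(c)v_*$, with $g$ as in (A1) and $c\in R[T]^r$.

Put $w(S)=\sigma^{-1}g(Sc)v_*\in Y(R[T][S])$, so that $w(0)=v_*$ and $w(1)=v$. Over each local ring of $R[T]$ the matrix $\sigma$ is elementary, so $w\sim w(0)$ there. Lemma~\ref{lem:localglobal} gives $w\sim v_*$, and we set $S=1$.
\end{proof}

\begin{prop}
\label{prop:polynomial}
If $P$ is a polynomial ring in finitely many variables over a field or a discrete valuation ring, then $\Gamma(P)$ acts transitively on $Y(P)$.
\end{prop}

\begin{proof}
We induct on the number of variables, starting from the local case. By Lemma~\ref{lem:moves}(2) we may assume that $x_1\neq0$ and that $x_2$ avoids the minimal primes of $(x_1)$. Then the height of $(x_1,x_2)$ is at least $2$, which exceeds the dimension of the coefficient ring. By Suslin's monic polynomial theorem \cite[\S III.3]{Lam06}, such an ideal contains a polynomial monic in the last variable, after a change of variables. Lemma~\ref{lem:horrocks} removes that variable.
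\end{proof}

\begin{thm}
\label{thm:orbits}
If $R$ is an unramified regular ring and $v\in Y(R[T])$, then $v\sim v(0)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:localglobal} we may assume $R$ local. By Popescu's theorem \cite{Swa98}, $R$ is a filtered colimit of smooth algebras over $\mathbb Q$, $\mathbb F_\ell$ or $\Z_{(\ell)}$. So we may assume that $R$ is a local ring of such an algebra. We prove $v\sim v_*$ by induction on $\dim R$. Proposition~\ref{prop:polynomial} covers $\dim R\leq1$.

Let $\dim R\geq2$. We use Lindel's lemma (\cite{Lin81}, and \cite[Theorem 1.3]{Dut00} in mixed characteristic). It provides a local ring $B=P_{\mathfrak q}$, with $P$ as in Proposition~\ref{prop:polynomial}, a flat local map $B\to R$, and a nonunit $f\in B$ such that $B/f\cong R/f$. In particular, $B=B_f\times_{R_f}R$.

The local rings of $R_f$ have smaller dimension. By induction and Lemma~\ref{lem:localglobal}, $v\sim v(0)\sim v_*$ over $R_f[T]$. By Lemma~\ref{lem:split}, we can write $v=\gamma'\gamma v_*$ over $R_f[T]$, with $\gamma'\in\Gamma(R[T])$ and $\gamma\in\Gamma(B_f[T])$. The points $\gamma'^{-1}v$ and $\gamma v_*$ glue to a point $w\in Y(B[T])$, and it suffices to prove $w\sim v_*$.

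Since $B$ is local, we may assume $w(0)=v_*$. For a suitable $s\in P\setminus\mathfrak q$, the point $w(sT)$ is defined over $P[T]$. So $w(sT)\sim v_*$ by Proposition~\ref{prop:polynomial}. Now substitute $T/s$ for $T$.
\end{proof}

\subsection{Affine representability}
Let $k$ be an unramified regular ring of finite Krull dimension. Every smooth $k$-algebra is again regular and unramified.

\begin{thm}
\label{thm:naive}
The $k$-scheme $Y$ is $\aone$-naive. For every smooth affine $k$-scheme $X=\Spec R$ and every admissible $\Gamma$, the map $Y(R)/\Gamma(R)\to[X,Y]$ is a bijection.
\end{thm}

\begin{proof}
By (A1) and Theorem~\ref{thm:orbits}, the path components of the simplicial set $Y(R[\Delta^\bullet])$ are the $\Gamma(R)$-orbits. So the second assertion follows from the first.

By \cite[Proposition 2.1.3]{AHW18}, it suffices to verify affine Nisnevich excision. Let $R_0\to R_2$ be an \'etale map of smooth $k$-algebras, and let $f\in R_0$ satisfy $R_0/f\cong R_2/f$. Put $R_1=(R_0)_f$, $R_{12}=(R_2)_f$ and $Y_i=Y(R_i[\Delta^\bullet])$. Then $Y_0=Y_1\times_{Y_{12}}Y_2$, and we must show that this is a homotopy pullback.

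For a ring $C$ put $P(C)=\{\gamma\in\Gamma(C[s]):\gamma(0)=1\}$. This group acts on $Y(C)$ through $\gamma(1)$. By (A1), it has the same orbits as $\Gamma(C)$. Define simplicial groups
\[
P_i=P(R_i[\Delta^\bullet])\quad(i=1,2,12),\qquad P_0=P_1\times_{P_{12}}P_2.
\]
Each $P_i$ acts on $Y_i$. All four groups are contractible, by the natural $\aone$-homotopy $\gamma(s)\mapsto\gamma(Ts)$. Moreover $P_{12}=P_2P_1$ in every degree. Indeed, factor $\gamma=\gamma_2\gamma_1$ by Lemma~\ref{lem:split}, and replace the factors by $\gamma_2\gamma_2(0)^{-1}$ and $\gamma_1(0)^{-1}\gamma_1$.

For $i\neq0$, repeated use of Theorem~\ref{thm:orbits} shows that every simplex of $Y_i$ is in the $P_i$-orbit of the constant simplex at any one of its vertices. So $Y_i$ is a disjoint union of quotients of $P_i$ by simplicial subgroups, and is a Kan complex.

We claim that the action map $P_{12}\times Y_1\to Y_{12}$ is a Kan fibration. Let $w$ be a simplex of $Y_{12}$, with a lift $(\gamma,v)$ over a horn. Extend $v$ to a simplex $\tilde v$ of $Y_1$. Let $c$ be the constant simplex at a vertex of $w$ lying in the horn. In $Y_{12}$ we can write $\tilde v=\delta c$ and $w=\delta'c$, for simplices $\delta,\delta'$ of $P_{12}$. Then $\delta'^{-1}\gamma\delta$ is a horn in the stabilizer of $c$. This stabilizer is a simplicial group, so the horn has a filler $\epsilon$. The required lift is $(\delta'\epsilon\delta^{-1},\tilde v)$.

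Since $P_{12}$ is contractible, the homotopy pullback is therefore
\[
H=\{(v_2,\gamma,v_1)\in Y_2\times P_{12}\times Y_1: v_2=\gamma v_1\text{ in }Y_{12}\}.
\]
Consider the map $P_2\times P_1\times Y_0\to H$ sending $(\gamma_2,\gamma_1,v)$ to $(\gamma_2v,\gamma_2\gamma_1^{-1},\gamma_1v)$. It is surjective because $P_{12}=P_2P_1$. Its fibers are the orbits of the free action $(\gamma_2,\gamma_1,v)\delta=(\gamma_2\delta,\gamma_1\delta,\delta^{-1}v)$ of $P_0$. So it is a principal fibration with contractible group. As $P_1$ and $P_2$ are also contractible, $Y_0\to H$ is a weak equivalence.
\end{proof}

\subsubsection*{Maps to a wedge of spheres}
Let $\sT$ be the pointed sheaf $\A^n/(\A^n\setminus0)$, and let $X=\Spec R$ be smooth over $k$. Let $x\in R^n$, and let $Z$ be open and closed in $V(x)$. The \emph{collapse map} $c(x\mid Z):X\to\sT$ is given by $x$ on $X\setminus(V(x)\setminus Z)$ and by the base point on $X\setminus Z$. In the same way, two disjoint open and closed subsets $Z_1,Z_2\subset V(x)$ define a map $F=c(x\mid Z_1,Z_2):X\to\sT\vee\sT$. It satisfies
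\begin{equation}
\label{eq:collapse}
\pr_iF=c(x\mid Z_i),\qquad\nabla F=c(x\mid Z_1\sqcup Z_2).
\end{equation}

On $Q_{2n}$, take $Z=V(x,z)\cong\A^n$. The resulting pointed map $c:Q_{2n}\to\sT$ is an $\aone$-weak equivalence. Indeed, $Q_{2n}\setminus Z$ is $\aone$-contractible \cite[Theorem 3.1.1]{ADF17}, and homotopy purity \cite{MV99} identifies $Q_{2n}/(Q_{2n}\setminus Z)\to\sT$ with the projection $Z_+\wedge\sT\to\sT$. We use $c$ to identify $Q_{2n}$ with $\sT$.

\begin{prop}
\label{prop:wedge}
If $X$ is a smooth affine $k$-scheme, then every element of $[X,\sT\vee\sT]$ is represented by a collapse map $c(x\mid Z_1,Z_2)$.
\end{prop}

\begin{proof}
Take $m=2$, $z_*=(0,0)$ and $p=p_0p_1p_2$, where
\[
p_0=z_1,\qquad p_1=1-z_1z_2,\qquad p_2=1-p_0p_1.
\]
The curves $V(p_i)$ are pairwise disjoint and smooth over $\Z$, so $p$ satisfies our hypotheses. The subsets $W_i=V(x,p_i)$ of $Y$ are open and closed in $V(x)$. Let $\pi=c(x\mid W_1,W_2):Y\to\sT\vee\sT$.

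The points $d_1=(1,1)$ and $d_2=(1,0)$ lie on $V(p_1)$ and $V(p_2)$ respectively. Hence $p((1-z)d_i)=z(1-z)r_i(z)$ for some $r_i\in\Z[z]$. Define pointed morphisms
\[
j_i:Q_{2n}\longrightarrow Y,\qquad(x,y,z)\longmapsto\bigl(x,\;r_i(z)y,\;(1-z)d_i\bigr).
\]
Then $j_i^{-1}(W_i)=V(x,z)$ and $j_i^{-1}(W_{3-i})=\emptyset$. So $\pi\circ(j_1\vee j_2)=c\vee c$ is an $\aone$-weak equivalence, and $\pi_*:[X,Y]\to[X,\sT\vee\sT]$ is surjective. By Theorem~\ref{thm:naive}, every element of $[X,Y]$ is represented by a morphism of schemes. The composite of such a morphism with $\pi$ is a collapse map.
\end{proof}

\section{Linkage and Euler class groups}
\label{s:euler}
We now turn to Euler class groups. Section~\ref{ss:height} works over any Noetherian ring and shows that the height condition in their definition can be dropped. Section~\ref{ss:comparison} combines this with the results above to finish the proofs.

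\subsection{Oriented ideals of arbitrary height}
\label{ss:height}
Let $R$ be Noetherian. An \emph{oriented ideal} is a pair $\alpha=(I,\omega)$, where $\omega:(R/I)^n\to I/I^2$ is surjective. Its height and support are those of $I$. A \emph{lift} of $\alpha$ is a vector $x$ with entries in $I$ such that $\omega(e_i)=x_i\bmod I^2$.

Let $x\in R^n$ and let $Z$ be open and closed in $V(x)$. The kernel $I$ of the projection from $R$ to the corresponding factor of $R/(x)$ satisfies $I=(x)+I^2$. So $x$ orients $I$, and we denote this oriented ideal by $\oi{x}{Z}$. Conversely, if $x$ is any lift of $\alpha=(I,\omega)$, then $I/(x)$ is generated by an idempotent, and $\alpha=\oi{x}{V(I)}$. In particular,
\begin{equation}
\label{eq:samelift}
\oi{x'}{Z}=\oi{x}{Z}\qquad\text{whenever }x'\equiv x\bmod I^2.
\end{equation}
We call $\oi{x}{V(x)\setminus Z}$ the \emph{residual} of the lift $x$, and we say that it is \emph{linked} to $\alpha$. Its ideal $J$ satisfies $I+J=R$ and $IJ=(x)$.

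\begin{defn}
For $0\leq h\leq n$, let $\E^n_{\geq h}(R)$ be the abelian group generated by the oriented ideals of height $\geq h$, subject to the following relations among them:
\begin{enumerate}[label=(E\arabic*),noitemsep,topsep=1pt]
\item $\oi{x}{V(x)}=0$;
\item $\oi{\sigma x}{Z}=\oi{x}{Z}$ for $\sigma\in E_n(R)$;
\item $\oi{x}{Z_1\sqcup Z_2}=\oi{x}{Z_1}+\oi{x}{Z_2}$.
\end{enumerate}
\end{defn}

A proper oriented ideal has height at most $n$, and $E_n(R)\to E_n(R/I)$ is surjective. Hence $\E^n_{\geq n}(R)$ is the Euler class group $\E^n(R)$ of \cite{BS02} and \cite[Definition 3.1.5]{AF22}. On the other hand, $\E^n_{\geq0}(R)$ is functorial for all ring maps, by extension of ideals.

\subsubsection*{General position and exchange}
We use the Eisenbud--Evans theorem in the following form (\cite[Theorem A]{EE73}, \cite[p.~1420]{Plu83}). Let $M'\subset M$ be finitely generated modules that coincide, and are locally free of rank $r$, on an open set $U\subset\Spec R$. Then every coset of $M'$ contains an element that is nonzero in the fiber of $M$ at each prime of $U$ of height $<r$. Two cases are needed.
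\begin{enumerate}[label=(G\arabic*),topsep=2pt]
\item Given $x\in R^n$ and an ideal $\mathfrak b$, there is $x'\equiv x\bmod\mathfrak b$ such that all primes in $V(x')\setminus V(\mathfrak b)$ have height $\geq n$.
\item Given $x,y\in R^n$ and $c,f\in R$ with $x\cdot y\in(f)$, there is an alternating matrix $A$ such that all primes in $V(x+cAy,f)\setminus V(cy)$ have height $\geq n-1$ in $R/f$. If $f$ lies in no minimal prime that is not maximal, then these primes have height $\geq n$ in $R$.
\end{enumerate}
For (G2), work over $R/f$, with $M=\{u:u\cdot y=0\}$ and $M'$ the module of all vectors $cAy$. For its last sentence, note that the bottom of a chain of length $n-1\geq1$ is not maximal.

A point $v=(x,y,z)\in Q_{2n}(R)$ defines linked oriented ideals
\[
\alpha(v)=\oi{x}{V(x,z)},\qquad\beta(v)=\oi{x}{V(x,1-z)},
\]
with ideals $(x,z)$ and $(x,1-z)$. Every linked pair arises this way, by lifting an idempotent of $R/(x)$ to $z\in R$.

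\begin{lem}
\label{lem:exchange}
If $v=(x,y,z)$ and $v'=(x',y,z)$ lie in $Q_{2n}(R)$, then $\alpha(v)$ is linked to $\beta(v')$.
\end{lem}

\begin{proof}
Choose $t$ with $t\equiv0\bmod z^2$ and $t\equiv1\bmod(1-z)^2$. The point $v''=(x+t(x'-x),y,z)$ lies on $Q_{2n}$. By \eqref{eq:samelift}, $\alpha(v'')=\alpha(v)$ and $\beta(v'')=\beta(v')$.
\end{proof}

\subsubsection*{Removing the height condition}
\begin{thm}
\label{thm:height}
For every Noetherian ring $R$, the map $\E^n(R)\to\E^n_{\geq0}(R)$ is an isomorphism. In particular, $\E^n$ is a functor on Noetherian rings.
\end{thm}

\begin{proof}
We invert $\E^n_{\geq h'}(R)\to\E^n_{\geq h}(R)$ in the two cases $(h,h')=(1,n)$ and $(h,h')=(0,1)$. Call an oriented ideal $\beta$ \emph{good} if its height is $\geq h'$, and write $[\beta]$ for its class in $\E^n_{\geq h'}(R)$. Linked good ideals have opposite classes.

Fix $\alpha=(I,\omega)$ of height $\geq h$, with support $Z$. Call a lift $x$ of $\alpha$ \emph{good} if its residual is good, and let $b(x)$ be the class of that residual. Good lifts exist by (G1) with $\mathfrak b=I^2$. Steps 1--3 show that $b(x)$ does not depend on $x$. Call an ideal $\mathfrak b\subset I^2$ \emph{negligible} if $b(x)=b(x')$ for all good lifts with $x\equiv x'\bmod\mathfrak b$.

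\smallskip
\noindent{\bf Step 1.} \emph{Let $z\in I$ represent $\omega(e_1)$. If $h=1$, assume that $z$ lies in no minimal prime. Then $(z^2)$ is negligible.}

Let $x$ and $x'=x+z^2\nu$ be good lifts, where $\nu\in R^n$. Let $\beta,\beta'$ be their residuals, with ideals $J,J'$. We construct a good oriented ideal linked to both $\beta$ and $\beta'$.

Choose $w\in J$ with $w\equiv1\bmod I$. Since $z-x_1\in I^2$ and $wI^2\subset I\cdot(x)$, there is $y\equiv e_1\bmod I$ with $x\cdot y=zw$. Put $w'=w+z\,\nu\cdot y$, so that $x'\cdot y=zw'$. For any $u\in R^n$ with $u\cdot y=0$, we have
\[
Z_u:=V(x+u)\cap D(w)=V(x'+u)\cap D(w').
\]
Indeed, both sets lie in $V(z)$, where $x=x'$ and $w=w'$. For $u=0$ this set is $Z$. It follows that $V(J)=V(x,w)$ and $V(J')=V(x',w')$.

Choose $M\geq1$ such that $c=(ww')^M$ lies in $J^2\cap J'^2$. Take $u=cAy$ with $A$ alternating. Then $x+u$ is a lift of $\beta$, and $V(x+u,w)=V(J)$. So $\beta$ is linked to $\oi{x+u}{Z_u}$. Likewise, $\beta'$ is linked to $\oi{x'+u}{Z_u}$. The ideal of $\oi{x+u}{Z_u}$ contains $zw$, and $w$ is invertible modulo it, so it contains $z$. By \eqref{eq:samelift}, these two oriented ideals are equal.

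It remains to make them good. The element $c$ vanishes nowhere on $Z_u$. Neither does the vector $y$: a point of $Z_u\cap V(y)$ would lie in $V(x)\cap D(w)=Z$, where $y=e_1$. Hence $Z_u\subset V(x+cAy,z)\setminus V(cy)$, and (G2) with $f=z$ provides a suitable $A$.

\smallskip
\noindent{\bf Step 2.} \emph{Some power of $I$ is negligible.}

We first show that a sum of negligible ideals $\mathfrak b_1,\mathfrak b_2$ is negligible. Let $x,x'$ be good lifts congruent modulo $\mathfrak b_1+\mathfrak b_2$. Choose a lift $x''$ with $x''\equiv x\bmod\mathfrak b_1$ and $x''\equiv x'\bmod\mathfrak b_2$, and adjust it modulo $\mathfrak b_1\mathfrak b_2$ as in (G1). A prime in $V(x'')\setminus Z$ then either has height $\geq n$, or lies in $V(x)\setminus Z$, or lies in $V(x')\setminus Z$. So $x''$ is good, and $b(x)=b(x'')=b(x')$.

Now let $\mathfrak q\notin Z$ be a prime. By prime avoidance for cosets, applied to the coset $\omega(e_1)$ of $I^2$, there is $z\notin\mathfrak q$ as in Step 1. Thus the ideals $(z^2)$ of Step 1 generate a negligible ideal with zero locus $Z$. This ideal contains a power of $I$.

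\smallskip
\noindent{\bf Step 3.} \emph{The class $b(x)$ is independent of the good lift $x$.}

Let $m\geq2$, and consider the group of all $\sigma\in E_n(R)$ with $\sigma\equiv1\bmod I^{m-1}$. The map $\sigma\mapsto\sigma x-x$ is a homomorphism from this group to $(I^m/I^{m+1})^n$. We claim that it is surjective.

For $a\in I^{m-1}$ and $i\neq j$, the elementary matrix $e_{ij}(a)$ maps to $ax_je_i$. Using also $e_{ji}(1)e_{ij}(a)e_{ji}(-1)$, we see that the image contains $ax_ie_i-ax_je_j$. For $a=rx_i^{m-1}$ with $r\in R$, the second term is $(rx_i^{m-2}x_j)x_ie_j$, which is already in the image. So the image contains $rx_i^me_i$ as well. The monomials of degree $m$ in $x$ generate $I^m/I^{m+1}$, and the claim follows.

For such $\sigma$, the vector $\sigma x$ is a good lift, and $b(\sigma x)=b(x)$ by (E2). By induction on $m$, we can therefore make $x$ congruent to any other good lift modulo any power of $I$, without changing $b(x)$. Step 2 now applies.

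\smallskip
Define $\epsilon(\alpha)=-b(x)$. If $\alpha$ is good, then $\epsilon(\alpha)=[\alpha]$. The function $\epsilon$ respects (E1), since a complete intersection is linked to the unit ideal. It respects (E2), since $E_n(R)$ acts on a lift and on its residual simultaneously. It remains to check (E3).

\smallskip
\noindent{\bf Step 4.} \emph{If $\alpha$ and $\beta$ are linked and have height $\geq h$, then $\epsilon(\alpha)+\epsilon(\beta)=0$.}

Write $(\alpha,\beta)=(\alpha(v),\beta(v))$ with $v=(x,y,z)$. For $\lambda\in R^n$, the substitution
\[
z\mapsto z+\lambda\cdot x,\qquad y\mapsto y+(1-2z-\lambda\cdot x)\lambda
\]
preserves $Q_{2n}$ and this pair. Since $(1-2z)^2\equiv1\bmod(x)$, we may arrange that $y\equiv e_1\bmod(x)$. Taking $\lambda\equiv0\bmod(x)$, we can then still change $z$ by any element of $(x)^2$.

If $h=1$, we use this freedom to move $z(1-z)$ out of every minimal prime $\mathfrak p$ that is not maximal. This can be done one prime at a time, because the intersection of $(x)^2$ with the other minimal primes has nonzero image in the infinite domain $R/\mathfrak p$.

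Now put $x'=x+Ay$, with $A$ given by (G2) for $c=1$ and $f=z(1-z)$. Then $v'=(x',y,z)$ lies on $Q_{2n}$. The set $V(x')$ is contained in $V(f)$, and it misses $V(y)$ because $V(x,y)=\emptyset$. So $\alpha(v')$ and $\beta(v')$ are good. By Lemma~\ref{lem:exchange},
\[
\epsilon(\alpha)+\epsilon(\beta)=-[\beta(v')]-[\alpha(v')]=0.
\]

\smallskip
\noindent{\bf Step 5.} \emph{The function $\epsilon$ respects \textup{(E3)}.}

Let $\alpha=\alpha_1\sqcup\alpha_2$ be a disjoint union, linked to a good $\beta$. Then $\alpha_1$ is linked to $\gamma=\alpha_2\sqcup\beta$. Choose a good $\alpha_1'$ linked to $\gamma$. By Step 4, $\epsilon(\alpha_1)=-\epsilon(\gamma)=[\alpha_1']$. Moreover, $\alpha_2$ is linked to the good oriented ideal $\alpha_1'\sqcup\beta$, so $\epsilon(\alpha_2)=-[\alpha_1']-[\beta]$. The sum is $-[\beta]=\epsilon(\alpha)$.

\smallskip
Thus $\epsilon$ defines a homomorphism $\E^n_{\geq h}(R)\to\E^n_{\geq h'}(R)$. It fixes the classes of good ideals. Since linked ideals have opposite classes in $\E^n_{\geq h}(R)$, it is a two-sided inverse.
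\end{proof}

\subsection{Euler class groups vs.\ cohomotopy}
\label{ss:comparison}
By Theorem~\ref{thm:height}, every oriented ideal has a class in $\E^n(R)$, and (E1)--(E3) hold with no condition on heights. For $v\in Q_{2n}(R)$, let $\psi(v)$ be the class of $\alpha(v)$.

\subsubsection*{Orthogonal invariance and homotopy invariance}
\begin{prop}
\label{prop:invariance}
For every Noetherian ring $R$, the map $\psi:Q_{2n}(R)\to\E^n(R)$ is invariant under elementary automorphisms.
\end{prop}

\begin{proof}
The automorphisms $\rho^+(A)$ and $\tau_i^+(\lambda)$ do not change $\alpha(v)$, and (E2) takes care of $E_n(R)$. If $v'=\rho^-(A)v$, then $\alpha(v)$ and $\alpha(v')$ are both linked to $\beta(v')$, by Lemma~\ref{lem:exchange}. Hence $\psi(v)=\psi(v')$.

These automorphisms generate the remaining ones. For $i\neq j$, let $A$ be the alternating matrix whose only nonzero entries are $A_{ij}=1$ and $A_{ji}=-1$. The product $w=\rho^+(A)\rho^-(A)\rho^+(A)$ sends $(x_i,x_j,y_i,y_j)$ to $(y_j,-y_i,x_j,-x_i)$ and fixes the other coordinates. Therefore $\tau_j^-(\lambda)=w^{-1}\tau_i^+(\lambda)\,w$.
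\end{proof}

\begin{cor}
\label{cor:homotopy}
If $R$ is an unramified regular ring, then $\E^n(R)\to\E^n(R[T])$ is an isomorphism.
\end{cor}

\begin{proof}
The map is split injective by functoriality. The target is generated by the classes $\psi(v)$ with $v\in Q_{2n}(R[T])$. By Lemma~\ref{lem:admissible}, Theorem~\ref{thm:orbits} and Proposition~\ref{prop:invariance}, we have $\psi(v)=\psi(v(0))$.
\end{proof}

\subsubsection*{The presentation}
Let $X=\Spec R$ be smooth over an unramified regular ring $k$ of finite Krull dimension. By Theorem~\ref{thm:naive}, applied to the elementary group, and Proposition~\ref{prop:invariance}, we obtain a functorial map $\psi:[X,Q_{2n}]\to\E^n(X)$. Under the identification $Q_{2n}\simeq\sT$, every homotopy class is represented by a collapse map, and
\begin{equation}
\label{eq:psi}
\psi\bigl(c(x\mid Z)\bigr)=\oi{x}{Z}.
\end{equation}

\begin{thm}
\label{thm:presentation}
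The map $\psi$ induces an isomorphism $\B^n(X)\to\E^n(X)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:wedge}, every $F\in[X,\sT\vee\sT]$ has the form $c(x\mid Z_1,Z_2)$. Formulas \eqref{eq:collapse} and \eqref{eq:psi}, together with (E3), give $\psi(\nabla F)=\psi(\pr_1F)+\psi(\pr_2F)$. So $\psi$ is defined on $\B^n(X)$.

Conversely, send $\alpha=\oi{x}{Z}$ to $c(\alpha):=c(x\mid Z)\in[X,\sT]$. This does not depend on the lift, because two lifts $x,x'$ are joined by the lift $x+T(x'-x)$ of the extension of $\alpha$ to $R[T]$. We check the relations in $\B^n(X)$. The map $c(x\mid V(x))$ factors through $\A^n$, so it is null, which gives (E1). Elementary matrices are homotopic to the identity, which gives (E2). Formula \eqref{eq:collapse} gives (E3). By Theorem~\ref{thm:height} we obtain a homomorphism $\E^n(X)\to\B^n(X)$, and by \eqref{eq:psi} it is inverse to $\psi$.
\end{proof}

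This proves Theorem~\ref{intro:main}(1). Combined with Theorems~\ref{thm:stable} and \ref{thm:sharp}, it also proves Theorem~\ref{intro:main}(3) and Theorem~\ref{intro:sharp}. The class $c(\alpha)$ is the universal Segre class of \cite[Definition 3.1.3]{AF22}, so $s$ extends the homomorphism defined there.

\subsubsection*{Borsuk's range over a general base}
Over a field, the last statement follows from Theorem~\ref{intro:main}(3) and \cite[Proposition 1.2.2]{AF22}. In general we use the moving argument of \cite[\S2]{AF22} and \cite{MM17}.

\begin{thm}
\label{thm:borsukrange}
If $\dim X\leq 2n-2$, then $\psi:[X,Q_{2n}]\to\E^n(X)$ is a bijection.
\end{thm}

\begin{proof}
Let $R'$ be a smooth $k$-algebra of dimension $\leq2n-1$ and let $f\in R'$. Let $\alpha,\beta$ be oriented ideals of $R'$ whose supports have no common point in $V(f)$. We claim that they can be made disjoint without changing $c(\alpha)$, $c(\beta)$, or their reductions modulo $f$.

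Choose a lift of $\alpha$, with residual ideal $J$, and modify it by (G1) with $\mathfrak b=fJ^2$. The part of the new zero locus outside $V(J)$ defines an oriented ideal $\alpha'$. Linear interpolation of the two vectors shows that $c(\alpha')=c(\alpha)$. Modify $\beta$ in the same way, but apply (G1) in the quotient of $R'$ by the ideal of $\alpha'$. A prime in both new supports lies outside $V(f)$. It is thus the top of a chain of length $n$ in the support of $\alpha'$, whose bottom has height $\geq n$. This contradicts $\dim R'\leq2n-1$ and proves the claim.

With $R'=R$ and $f=1$, the claim shows that any two classes in $[X,Q_{2n}]$ have disjoint representatives $\alpha,\beta$. Define their sum to be $c(\alpha\sqcup\beta)$. By Theorem~\ref{thm:naive} and (A1), two representatives of one class are joined by a single oriented ideal of $R[T]$. So the claim for $R'=R[T]$ and $f=T(1-T)$ shows that the sum is well defined.

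The sum is commutative, the unit ideal is neutral, and a residual is an inverse. For associativity we need three pairwise disjoint representatives. Start with disjoint $\alpha,\beta$ and a lift of $\alpha\sqcup\beta$, with residual $\delta$. Use (G1) to move $\alpha$ while fixing $\beta\sqcup\delta$, and then to move $\beta$ while fixing the other two parts. Now $\alpha\sqcup\beta$ has height $\geq n$, and the second modification above moves a third oriented ideal off it.

Thus $[X,Q_{2n}]$ is an abelian group. By Proposition~\ref{prop:wedge} and \eqref{eq:collapse}, the relations of $\B^n(X)$ are exactly its addition table. Hence $[X,Q_{2n}]\to\B^n(X)$ is bijective, and Theorem~\ref{thm:presentation} completes the proof.
\end{proof}

\end{document}
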